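# A short proof of global well-posedness for the generalized Oldroyd-B model without damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Zhai, Dan and Li on global small solutions of the Oldroyd-B system with fractional viscosity and no stress damping. One linear estimate, valid at all frequencies, gives both an invariant set and a contraction for a map acting on the velocity alone. Banach's fixed point theorem then produces the unique solution on the whole time axis.

## 1. The theorem, earlier work, and what is new

On $\mathbb R_+\times\mathbb R^n$ consider

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nu\Lambda^\alpha u+\nabla\pi=K_1\operatorname{div}\tau,\qquad \operatorname{div}u=0,\\
\partial_t\tau+u\cdot\nabla\tau+Q(\tau,\nabla u)=K_2D(u),\\
(u,\tau)|_{t=0}=(u_0,\tau_0).
\end{cases}\tag{1}
$$

Here $\Lambda=\sqrt{-\Delta}$, and $D(u)$ and $\Omega(u)$ are the symmetric and antisymmetric parts of $\nabla u$. In the Oldroyd-B model $Q=\tau\Omega-\Omega\tau+b(D\tau+\tau D)$. Apart from the symmetry of $\tau$, our conclusions use only that $Q$ is bilinear. The Leray projector is denoted by $\mathbb P$.

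Let $f_j=\Delta_jf$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks. Their symbols are $\varphi(2^{-j}\xi)$, with $\varphi$ supported in $\mathcal C=\{3/4\le|\xi|\le8/3\}$. We write $\|\cdot\|$ for the $L^2$ norm and $B^r$ for $\dot B^r_{2,1}(\mathbb R^n)$, with norm

$$|f|_r=\sum_j2^{jr}\|f_j\|.$$

For a fixed integer $N_0$, put $f^\ell=\sum_{j\le N_0}f_j$ and $f^h=\sum_{j>N_0}f_j$.

**Theorem.** *Let $n\ge2$, $1\le\alpha\le2$, $\nu,K_1,K_2>0$ and $s=\frac n2+1-\alpha$. There are $c_0,C>0$ with the following property. Suppose that $u_0\in B^s$ is divergence free, $\tau_0\in B^s\cap B^{n/2}$, and*

$$\varepsilon:=|u_0|_s+|\tau_0|_s+|\tau_0|_{n/2}\le c_0.$$

*Then (1) has a global solution such that, with $\phi=\Lambda^{-1}\mathbb P\operatorname{div}\tau$,*

$$
\begin{gathered}
u\in C_b(\mathbb R_+;B^s)\cap L^1(\mathbb R_+;B^{n/2+1}),\qquad \tau\in C_b(\mathbb R_+;B^s\cap B^{n/2}),\\
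\phi^\ell\in L^1(\mathbb R_+;B^{n/2+1}),\qquad \phi^h\in L^1(\mathbb R_+;B^{n/2+2-\alpha}).
\end{gathered}
$$

*All these norms are at most $C\varepsilon$, and $\tau$ is symmetric if $\tau_0$ is. The solution is unique among those, small or not, that satisfy for every $T<\infty$*

$$u\in L^\infty(0,T;B^s)\cap L^1(0,T;B^{n/2+1}),\qquad \tau\in L^\infty(0,T;B^s\cap B^{n/2}).$$

### Earlier work

For $\alpha=2$, Zhu [11] constructed global small smooth solutions in $\mathbb R^3$. Chen and Hao [3] proved the theorem for $\alpha=2$, and Zhai [8] gave an $L^p$ version. For $1<\alpha\le2$ it is the main theorem of Zhai, Dan and Li [9, Theorem 1.1].

Zhao and Wu [10] also treat fractional viscosity; their paper is listed under the range $1\le\alpha\le2$ in [2, Table 1]. I have not been able to consult it. I therefore claim no priority for $\alpha=1$, and I compare proofs with [3] and [9].

Both [3] and [9] use different energies at low and high frequencies. Further estimates then recover the smoothing of $u$ and control the full stress. The proof in [9] also needs a Kato–Ponce type estimate for $[\Lambda^{\alpha-1},u\cdot\nabla]$ (Lemma 2.9 there). It concludes by continuation of a local solution, refers to [3] for the local theory, and does not write out uniqueness. The uniqueness proof in [3] uses a logarithmic interpolation inequality.

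### What is new

The contribution is the proof.

1. **One inequality for all frequencies.** Inequality (10) below controls the full stress, the smoothing of $u$ and the decay of $\phi$ on every dyadic block. No frequency threshold has to be chosen.
2. **One global contraction.** The same inequality gives existence and uniqueness together. There is no local theory to continue and no compactness argument for the nonlinear system. Differences lose a derivative only at high frequencies, so the endpoint $n=\alpha=2$ needs no logarithmic argument.
3. **One elementary lemma for the nonlinear terms.** It is proved by testing on a single block. Neither Bony's decomposition nor a Kato–Ponce estimate is needed.

Several ingredients are borrowed. The unknown $\phi$ comes from [11, 3]. The unknown $w$ below is that of [9], a relative of Haspot's effective velocity [5]. The unknown $\sigma$ is the "passive stress" of [2]. The quadratic form $L_j^2$ is Danchin's functional for compressible flow [4, §4], whose fractional version is used at low frequencies in [7]. Lemma 1 is a weighted form of classical estimates [1, Chapter 2]; see also [7, Lemma 2.7]. Bounding in a strong norm and contracting in a weak one is Kato's scheme [6].

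Beyond basic functional analysis, we use only Bernstein's inequalities and these standard consequences [1, Chapter 2]:

- $B^r$ is complete for $r\le n/2$;
- $B^{n/2}\hookrightarrow L^\infty$;
- if $f\in B^r$ with $0\le r\le n/2$, then $\sum_jf_j$ converges to $f$ in $L^2+L^\infty$.

## 2. Products and commutators

A *weight* is a positive sequence $\omega=(\omega_j)_{j\in\mathbb Z}$. Its *slopes* are the numbers $\log_2(\omega_{j+1}/\omega_j)$. Put $\|f\|_\omega=\sum_j\omega_j\|f_j\|$.

Let $\Psi_j$ be the multiplier with symbol $\psi(2^{-j}\xi)$, where $\psi$ is any fixed smooth function supported in $\mathcal C$. When $\operatorname{div}g=0$, we read $g\cdot\nabla f$ as $\operatorname{div}(gf)$.

**Lemma 1.** *Let $g\in B^{n/2}$, and let $f\in B^r$ for some $r\in[0,n/2]$.*

*(a) If the slopes of $\omega$ lie in $[0,n/2]$, then $\|gf\|_\omega\lesssim|g|_{n/2}\|f\|_\omega$.*

*(b) If the slopes of $\omega$ lie in $[-1,n/2]$ and $g$ is a divergence-free vector field, then*

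$$\sum_j\omega_j\|[\Psi_j,g\cdot\nabla]f\|\lesssim|g|_{n/2+1}\|f\|_\omega.$$

*Proof.* In case (a) put $d=0$ and $T_jf=\Delta_j(gf)$. In case (b) put $d=1$ and $T_jf=[\Psi_j,g\cdot\nabla]f$. Since $f=\sum_kf_k$, it suffices to prove, for each $k$,

$$\sum_j\omega_j\|T_jf_k\|\lesssim|g|_{n/2+d}\,\omega_k\|f_k\|.\tag{2}$$

First let $|j-k|\le1$, so that $\omega_j\simeq\omega_k$. In case (a), $\|T_jf_k\|\lesssim\|g\|_{L^\infty}\|f_k\|$. In case (b), if $h_j$ is the kernel of $\Psi_j$, then

$$T_jf_k(x)=\int h_j(y)\,\big(g(x-y)-g(x)\big)\cdot\nabla f_k(x-y)\,dy.$$

Since $\int|y||h_j(y)|\,dy\lesssim2^{-j}$, we get $\|T_jf_k\|\lesssim\|\nabla g\|_{L^\infty}\|f_k\|$. So these three terms obey (2).

Now let $|j-k|\ge2$ and $l=\max(j,k)$. Then $\Psi_jf_k=0$, so in case (b) $T_jf_k=\Psi_j\operatorname{div}(gf_k)$. In both cases only frequencies of $g$ of size between $2^l/12$ and $4\cdot2^l$ contribute. We may thus replace $g$ by $\tilde g_l=\sum_{|i-l|\le5}g_i$.

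Apply Bernstein's inequality at the lower frequency: to $f_k$ from $L^2$ to $L^\infty$ if $k<j$, and to the output from $L^1$ to $L^2$ if $j<k$. This gives

$$\|T_jf_k\|\lesssim2^{jd}\,2^{\min(j,k)n/2}\,\|\tilde g_l\|\,\|f_k\|.$$

Put $\gamma_l=2^{l(n/2+d)}\|\tilde g_l\|$, so that $\sum_l\gamma_l\lesssim|g|_{n/2+d}$. Since the slopes of $\omega$ lie in $[-d,n/2]$,

$$
\omega_j\|T_jf_k\|\lesssim\omega_k\|f_k\|\times
\begin{cases}\gamma_j,&j\ge k+2,\\ 2^{(j-k)n/2}\gamma_k,&j\le k-2.\end{cases}
$$

Summing over $j$ proves (2). ∎

## 3. The linear problem

### Setting

Let $\kappa=\sqrt{K_1K_2/2}$. Replacing $(u,\tau)(t)$ by $(\kappa^{-1}u,\,2K_2^{-1}\tau)(t/\kappa)$ and $\nu$ by $\nu/\kappa$, we may assume $K_1=1$ and $K_2=2$.

For $z=(u,\tau)$ and a divergence-free field $v$, put

$$
Az=\big(\nu\Lambda^\alpha u-\mathbb P\operatorname{div}\tau,\ -2D(u)\big),\qquad
N_vz=\big(\mathbb P(v\cdot\nabla u),\ v\cdot\nabla\tau+Q(\tau,\nabla v)\big).
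$$

Then (1) reads $\partial_tz+Az+N_uz=0$, with $\nabla\pi=(I-\mathbb P)(\operatorname{div}\tau-u\cdot\nabla u)$.

Let $X$ be the space of $z\in B^s\times(B^s\cap B^{n/2})$ with $\operatorname{div}u=0$. We freeze the velocity in the set

$$\mathcal K=\Big\{v\in L^1(\mathbb R_+,e^{-t}dt;B^{n/2}):\ \operatorname{div}v=0,\ \int_0^\infty|v|_{n/2+1}\,dt\le1\Big\}.$$

By Fatou's lemma, $\mathcal K$ is closed in $L^1(\mathbb R_+,e^{-t}dt;B^{n/2})$. Hence it is a complete metric space.

For $v\in\mathcal K$, the operator $\Delta_j(A+N_{v(t)})$ is bounded from $L^2$ to $L^2$ and, by Lemma 1(a), from $X$ to $L^2$. Both norms are at most

$$C_j\big(1+|v(t)|_{n/2}+|v(t)|_{n/2+1}\big)\in L^1_{\rm loc}(\mathbb R_+).\tag{3}$$

So the equations below can be read block by block, and the blocks of a solution are absolutely continuous in time with values in $L^2$.

### Norms

Put $a_j=2^{j(\alpha-1)}$ and $m_j=\max(1,a_j)$. Define the energy and dissipation of a block by

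$$E_j(z)=\|u_j\|+m_j\|\tau_j\|,\qquad H_j(z)=2^{j\alpha}\big(\|u_j\|+m_j^{-1}\|\phi_j\|\big).$$

Let $E^\omega=\sum_j\omega_jE_j$ and $H^\omega=\sum_j\omega_jH_j$. We use three weights.

| $\omega_j$ | slopes of $\omega$ | slopes of $m\omega$ | names of $E^\omega,H^\omega$ |
|---|---|---|---|
| $2^{js}$ | $s$ | $s,\ n/2$ | $E,\ H$ |
| $2^{js}\min(1,2^{-j})$ | $s,\ s-1$ | $s,\ n/2-1$ | $E^-,\ H^-$ |
| $1$ | $0$ | $0,\ \alpha-1$ | |

Our hypotheses give $0\le n/2-1\le s\le n/2$. Thus in each row the slopes of $\omega$ lie in $[-1,n/2]$, and those of $m\omega$ lie in $[0,n/2]$.

The quantity $E$ is an equivalent norm on $X$, and

$$H(z)=|u|_{n/2+1}+\sum_{j\le0}2^{j(n/2+1)}\|\phi_j\|+\sum_{j>0}2^{j(n/2+2-\alpha)}\|\phi_j\|.\tag{4}$$

So $\sup_tE+\int_0^\infty H\,dt$ controls every norm in the Theorem.

### The estimate

**Proposition 2.** *Let $\omega$ be one of the three weights, $v\in\mathcal K$ and $T<\infty$. Suppose that $z\in L^\infty(0,T;X)$ solves*

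$$\partial_tz+Az+N_vz=F,$$

*with $E^\omega(z)\in L^\infty(0,T)$ and $E^\omega(F)\in L^1(0,T)$. Then*

$$\sum_j\omega_j\sup_{[0,T]}E_j(z)+\int_0^TH^\omega(z)\,dt\le C_0\Big(E^\omega(z(0))+\int_0^TE^\omega(F)\,dt\Big),\tag{5}$$

*where $C_0$ is independent of $v$ and $T$.*

*The same bound, with $F=0$, holds for $\partial_tz+Az+JN_vz=0$ if $J$ is the sharp Fourier cutoff to an annulus and $Jz=z$.*

*Proof.* **Step 1: the block equations.** Besides $u$ and $\phi$, consider

$$w=u-\nu\Lambda^{\alpha-1}\phi,\qquad \sigma=\tau+2\Lambda^{-1}D(\phi).$$

Write $u_j=\Delta_j\mathbb Pu$. Then each of $u_j,\phi_j,w_j,m_j\sigma_j$ has the form $M_jz$ for a matrix Fourier multiplier $M_j$, and $\|M_jz\|\lesssim E_j(z)$.

Componentwise, $M_jz$ is a finite sum of terms $\Psi_ju$ and $m_j\Psi_j\tau$, with coefficients bounded in $j$ and with symbols $\psi$ from a fixed finite list. Indeed, the only operator of nonzero order is $\Lambda^{\alpha-1}$. It changes $\psi$ into $|\xi|^{\alpha-1}\psi$ and produces the factor $a_j\le m_j$.

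Since $\mathbb P^2=\mathbb P$, applying $M_j$ to the equation gives

$$(\partial_t+v\cdot\nabla)M_jz+M_jAz=M_jF-[M_j,v\cdot\nabla]z-M_j\big(0,Q(\tau,\nabla v)\big).$$

Put $D_t=\partial_t+v\cdot\nabla$. Because $\operatorname{div}2D(u)=\Delta u$, the four resulting equations are

$$
\begin{aligned}
D_tu_j&=-\nu\Lambda^\alpha u_j+\Lambda\phi_j+r_j^1,&\qquad D_t\phi_j&=-\Lambda u_j+r_j^2,\\
D_tw_j&=\Lambda\phi_j+r_j^3,& D_t(m_j\sigma_j)&=r_j^4.
\end{aligned}\tag{6}
$$

Let $\rho_j=\sum_{i=1}^4\|r_j^i\|$. Lemma 1, with the weight $\omega$ for $u$ and $m\omega$ for $\tau$, yields

$$\sum_j\omega_j\rho_j\lesssim E^\omega(F)+|v|_{n/2+1}E^\omega(z).\tag{7}$$

**Step 2: one inequality for every block.** Set

$$L_j^2=\|u_j\|^2+\|w_j\|^2+2\|\phi_j\|^2.$$

Since $\|u_j-w_j\|\simeq a_j\|\phi_j\|$, we have $L_j\simeq\|u_j\|+m_j\|\phi_j\|$, uniformly in $j\in\mathbb Z$.

Pair the equations for $u_j,w_j,\phi_j$ with $u_j,w_j,2\phi_j$ and add. The transport terms vanish because $\operatorname{div}v=0$. The terms $\langle\Lambda\phi_j,u_j\rangle$ cancel, having coefficients $1+1-2$. What remains is

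$$L_jL_j'+\nu\|\Lambda^{\alpha/2}u_j\|^2+\nu\|\Lambda^{\alpha/2}\phi_j\|^2\le2\rho_jL_j.$$

Divide by $L_j$ and use $L_j\lesssim m_j(\|u_j\|+\|\phi_j\|)$ to get

$$L_j'+c\,2^{j\alpha}m_j^{-1}\big(\|u_j\|+\|\phi_j\|\big)\le2\rho_j.\tag{8}$$

In the same way, the first and last equations of (6) give

$$\|u_j\|'+c\,2^{j\alpha}\|u_j\|\le3\cdot2^j\|\phi_j\|+\rho_j,\qquad m_j\|\sigma_j\|'\le\rho_j.\tag{9}$$

Here $c\in(0,1]$ is independent of $j$. These inequalities hold for almost every $t$, even where the norm we divided by vanishes. Indeed, an absolutely continuous function has derivative zero almost everywhere on its zero set.

Now define

$$\mathcal L_j=L_j+m_j\|\sigma_j\|+\frac c6\,\frac{a_j}{m_j}\,\|u_j\|.$$

Since $\|\tau_j\|\simeq\|\phi_j\|+\|\sigma_j\|$, we have $\mathcal L_j\simeq E_j(z)$.

Add (8) and (9) with these coefficients. As $2^ja_j=2^{j\alpha}$, the $\phi_j$ term from (9) uses up only half of the one in (8). The coefficient of $2^{j\alpha}\|u_j\|$ is $c(1+ca_j/6)/m_j\ge c^2/6$. Therefore

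$$\boxed{\ \mathcal L_j'+\tfrac{c^2}{6}H_j(z)\le4\rho_j\qquad\text{for every }j\in\mathbb Z.\ }\tag{10}$$

**Step 3: summation.** Let $G(t)$ be the left side of (5) with $t$ in place of $T$. Integrate (10), take the supremum in time, multiply by $\omega_j$ and sum. By (7),

$$G(t)\lesssim E^\omega(z(0))+\int_0^TE^\omega(F)\,dt'+\int_0^t|v|_{n/2+1}E^\omega(z)\,dt'<\infty.$$

Since $E^\omega(z)\le G$ and $\int_0^\infty|v|_{n/2+1}\,dt\le1$, Gronwall's lemma gives (5).

For the truncated equation, $J$ appears in front of the transport terms and the remainders in (6). It is an orthogonal projection that fixes $u_j,\phi_j,w_j,\sigma_j$, so it disappears from every pairing in Step 2. ∎

**Corollary 3.** *For $v\in\mathcal K$ and $z_0\in X$, the problem*

$$\partial_tz+Az+N_vz=0,\qquad z(0)=z_0,$$

*has a unique solution $z^v\in L^\infty_{\rm loc}(\mathbb R_+;X)$. It belongs to $C_b(\mathbb R_+;X)$ and satisfies*

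$$\sup_{t\ge0}E(z^v)+\int_0^\infty H(z^v)\,dt\le C_0E(z_0).\tag{11}$$

*Its stress is symmetric if $\tau_0$ is.*

*Proof.* Uniqueness and (11) follow from (5) with $\omega_j=2^{js}$. So does continuity, because (5) shows that the series $\sum_jz_j$ of continuous $X$-valued functions converges uniformly.

For existence, note that $\sum_j\Delta_jz_0$ converges absolutely in $X$. By linearity, (11) and (3), we may therefore assume that $z_0\in L^2$ has spectrum in an annulus.

Let $J_k$ be the sharp cutoff to $1/k\le|\xi|\le k$, with $k$ large. By (3), the problem

$$\partial_tz^k+Az^k+J_kN_vz^k=0,\qquad z^k(0)=z_0,$$

is a linear ODE with locally integrable coefficients in the Hilbert space $\{z\in L^2:J_kz=z,\ \operatorname{div}u=0\}$. It has a global solution, and it preserves symmetry of the stress.

Proposition 2 with $\omega_j=1$ bounds $z^k$ in $L^\infty(\mathbb R_+;L^2)$. Let $z$ be a weak-$*$ limit of a subsequence. Proposition 2 with $\omega_j=2^{js}$, weak lower semicontinuity on each block, and Fatou's lemma give $z\in L^\infty(\mathbb R_+;X)$. Finally, for fixed $j$ and large $k$,

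$$\Delta_jz^k(t)=\Delta_jz_0-\int_0^t\Delta_j(A+N_v)z^k\,dt'.$$

By (3), this linear identity passes to the weak limit. ∎

## 4. Proof of the Theorem

Fix $z_0=(u_0,\tau_0)$, so that $E(z_0)\simeq\varepsilon$. For $v\in\mathcal K$, let $\Phi(v)$ be the velocity component of $z^v$.

Using $E_j$ for $j\le0$ and $H_j$ for $j>0$, we see that every $z=(u,\tau)\in X$ satisfies

$$|u|_{n/2}\le E^-(z)+H^-(z)\le E(z)+H(z).\tag{12}$$

**$\Phi$ maps $\mathcal K$ into itself.** This follows from (4), (11) and (12) once $c_0$ is so small that $C_0E(z_0)\le1/2$.

**$\Phi$ is a contraction.** Let $v,\tilde v\in\mathcal K$. Write $\delta v=v-\tilde v$, $z^{\tilde v}=(\tilde u,\tilde\tau)$ and $\delta z=z^v-z^{\tilde v}$. Then

$$\partial_t\delta z+A\,\delta z+N_v\delta z=F:=-N_{\delta v}z^{\tilde v},\qquad \delta z(0)=0.$$

The weight defining $E^-$ satisfies $\omega_j\le2^{j(s-1)}$ and $m_j\omega_j\le2^{j(n/2-1)}$ for all $j$. We apply Lemma 1(a) at the indices $s$, $n/2$ and $n/2-1$, all of which lie in $[0,n/2]$:

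$$
\begin{aligned}
E^-(F)&\lesssim|\delta v\otimes\tilde u|_s+|\delta v\otimes\tilde\tau|_{n/2}+|Q(\tilde\tau,\nabla\delta v)|_{n/2-1}\\
&\lesssim|\delta v|_{n/2}\big(|\tilde u|_s+|\tilde\tau|_{n/2}\big)\lesssim\varepsilon\,|\delta v|_{n/2}.
\end{aligned}
$$

The last step uses (11). Since $E^-(\delta z)\le E(\delta z)$ is bounded, Proposition 2 applies. For every $T$ it gives

$$E^-(\delta z(T))+\int_0^TH^-(\delta z)\,dt\le C\varepsilon\int_0^T|\delta v|_{n/2}\,dt.$$

Multiply by $e^{-T}$ and integrate over $T>0$. For $h\ge0$ we have $\int_0^\infty e^{-T}\int_0^Th\,dt\,dT=\int_0^\infty e^{-t}h\,dt$. Together with (12), this yields

$$\int_0^\infty e^{-t}\,|\Phi(v)-\Phi(\tilde v)|_{n/2}\,dt\le C\varepsilon\int_0^\infty e^{-t}\,|v-\tilde v|_{n/2}\,dt.$$

So $\Phi$ is a contraction if $Cc_0<1$.

**Existence.** By Banach's theorem, $\Phi$ has a unique fixed point $u\in\mathcal K$. Then $z^u=(u,\tau)$ solves (1). Corollary 3 and (4) give the stated regularity, bounds and symmetry.

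**Uniqueness.** Let $z=(u,\tau)$ be any solution with data $z_0$ in the uniqueness class of the Theorem. The function $U(T)=\int_0^T|u|_{n/2+1}\,dt$ is continuous and vanishes at $T=0$.

Suppose $U(T)\le1$. Then $\mathbf 1_{[0,T]}u\in\mathcal K$, because $|u|_{n/2}\le|u|_s+|u|_{n/2+1}$. Proposition 2 gives

$$\sup_{[0,T]}E(z)+U(T)\le C_0E(z_0)\le\tfrac12.$$

Thus $U$ never reaches $1$, and this bound holds for all $T$. Hence $u\in\mathcal K$, and $z=z^u$ by Corollary 3. So $u$ is the fixed point of $\Phi$, and $z$ is the solution constructed above. ∎
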